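\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bun}{\mathcal S}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\df}[1]{\emph{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmax}{arg\,max}

\title[A short proof for combinatorial assignment]{A short proof of approximate fairness and incentive compatibility in combinatorial assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the assignment of bundles of indivisible goods by lottery. Echenique, Erlanson and Vakarova construct a mechanism that is always feasible and Pareto optimal, and that is approximately envy-free and incentive compatible in finite economies near a given large economy. We give a short, self-contained proof of their theorem, including its rates of convergence and the existence result on which the mechanism is built. One application of the pigeonhole principle replaces both the sensitivity analysis of linear programs and the proximity theory of integer programs. The envy-free target of the mechanism comes from a single fixed point, in which welfare weights respond to net envy.
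\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how to assign bundles of indivisible goods, fairly and efficiently, to agents whose preferences are private. Fairness calls for a lottery, and each outcome of the lottery has to respect the supply of every good. In the unit-demand model of \citet{HyllandZeckhauser1979}, it is enough to respect supplies on average. With bundles it is not, so an allocation of a continuum economy may have no exact counterpart in a finite one.

\citet{EEV2026}, henceforth EEV, propose a mechanism for this problem. They fix a large economy, an envy-free target allocation in it, and positive weights for which the target maximizes welfare. In a finite economy, the mechanism maximizes the same weighted welfare over feasible lotteries and breaks ties by distance to the target. Their main theorem says that the outcome is Pareto optimal, and that envy and the gain from lying vanish as the finite economy approaches the large one. Our purpose is to give a simpler proof, for the same mechanism and under the same assumptions.

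Two facts have to be established: a target exists, and every nearby finite economy has a welfare maximizer close to it. The rest is immediate. Whatever an agent reports, she receives nearly the target lottery of the reported type, and among the target lotteries her own is best.

We obtain the second fact by counting. Take the optimal integer allocation nearest to the scaled target, and move from it toward the target in a straight line, rounding to integers along the way. If the target is far off, the line is long in comparison with the difference between the two economies. The numbers of agents and resources used then stay in a bounded range for many steps, so two steps use exactly the same numbers. Their difference is a reallocation that can be carried out in the finite economy and, in reverse, at the target. Since the target is optimal, the reallocation does not lower welfare in the finite economy. It therefore produces an optimal integer allocation that is nearer still, which is impossible.

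For the first fact, we let each welfare weight range over an interval. A type gets the highest weight if it feels more envy than it attracts, and the lowest weight if it feels less. At a fixed point, a longest chain of envy would run from the highest weight to the lowest. But welfare maximization limits how much the weight can fall along each link. If the interval is long enough, there can be no envy at all.

\section{Related Literature}

The model, the mechanism and the theorems are due to EEV. Our Theorems~\ref{thm:existence}, \ref{thm:main} and~\ref{thm:quant} are their Theorems~5, 6 and~16, the last with explicit constants. We keep their routine steps, which we prove again: the implementation of mass vectors, the Lindahl prices, the comparison of two projections, and the passage from closeness to incentives. On the link between envy and incentives in large economies, see also \citet{JacksonKremer2007} and \citet{AzevedoBudish2019}. EEV describe independent work by Citanna and Tvede that relies on generic uniqueness of optimal allocations. No uniqueness is assumed here.

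Up to the value of its constant, the inequality in our Lemma~\ref{lem:sensitivity} follows from the theorems of \citet{CookEtAl1986}, whose proofs decompose a vector along integer generators of a polyhedral cone. EEV combine such a decomposition with the error bound of \citet{Hoffman1952}. The closest argument to ours is that of \citet{EisenbrandWeismantel2020}. They compare a fractional optimal vertex with the nearest integer optimum for the same right-hand side, using the Steinitz rearrangement lemma and the pigeonhole principle. We borrow from them the exchange that ends the proof. The idea of following a segment by lattice points until two have the same image goes back at least to \citet{Pottier1991}, who bounds minimal solutions of homogeneous Diophantine systems. Our observation is that this device needs neither integral endpoints nor equal right-hand sides. It thus delivers proximity and sensitivity at once, with no cones and no rearrangement lemma.

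\citet{ColeTao2021} prove that envy-free and Pareto optimal lotteries exist when bundles can be swapped between agents. Our Lemma~\ref{lem:envy} is a version of two of their observations; its acyclicity part goes back to \citet{Varian1974}. \citet{CaragiannisEtAl2023} simplify the proof of Cole and Tao by imposing conditional constraints on the weights, which they handle with a fixed-point gadget for convex optimization. \citet{Vakarova2026} uses Sperner's lemma to obtain envy-freeness and weak Pareto optimality on general allocation spaces. EEV trace weights along a chain of envy, as we do, but first obtain approximate envy-freeness and then pass to a limit. Our change is to choose the weights from a box, according to net envy. Both halves of the fixed-point map are then linear maximization problems over fixed sets, and the fixed point is exactly envy-free.

\section{The Model}

\subsection{Notation and Primitives}

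There is a set $\bun$ of $m$ bundles and a set $\Theta$ of $q$ types. Bundle $s$ requires the vector $R_s\in\Z_+^k$ of resources. Type $\theta$ has utility $u_\theta:\bun\to[0,M]$, with $M>0$, and values a lottery $x\in\Delta(\bun)$ at $u_\theta\cdot x$. Norms without a subscript are Euclidean.

A \df{finite economy} consists of $N$ agents, their types $\theta_1,\dots,\theta_N$, and a supply $B\in\Z_+^k$. An allocation $(s_1,\dots,s_N)\in\bun^N$ is \df{feasible} if $\sum_iR_{s_i}=B$. We only consider pairs $(N,B)$ that admit such an allocation, and call these pairs feasible too. Let $\Pi_{N,B}$ be the set of lotteries over feasible allocations. Given $\pi\in\Pi_{N,B}$, write $x_i$ for the distribution of agent $i$'s bundle.

\begin{definition}
A lottery $\pi\in\Pi_{N,B}$ is \df{Pareto optimal} if no element of $\Pi_{N,B}$ raises the expected utility of some agent without lowering that of another. It is \df{$\epsilon$-envy-free} if $u_{\theta_i}\cdot x_j\le u_{\theta_i}\cdot x_i+\epsilon$ for all $i,j$, and \df{envy-free} if this holds with $\epsilon=0$.
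\end{definition}

\subsection{Count tables and mass vectors}

We summarize a finite economy by $b=(d,\sigma)$, where $d_\theta$ is the share of agents of type $\theta$ and $\sigma=B/N$. A \df{large economy} is a pair $b=(d,\sigma)$ in which $d\gg0$ is any distribution on $\Theta$ and $\sigma$ is a vector of resources per agent.

Let $A$ be the $(q+k)\times qm$ integer matrix whose column $(\theta,s)$ stacks the $\theta$th unit vector of $\R^q$ on top of $R_s$. Define
\begin{gather*}
P(b)=\{y\in\R_+^{qm}:Ay=b\},\qquad
\mathcal Z_N(b)=\{z\in\Z_+^{qm}:Az=Nb\},\\
P_N(b)=\conv\{z/N:z\in\mathcal Z_N(b)\}.
\end{gather*}
In a \df{mass vector} $y\in P(b)$, the entry $y_{\theta s}$ is the mass of type $\theta$ that receives $s$. The entries sum to one, so $P(b)$ and $P_N(b)$ are polytopes. If $d_\theta>0$, the row $y_\theta$ determines the lottery $x_\theta=y_\theta/d_\theta$. We say that $\theta$ \df{envies} $\tau$ at $y$ if $u_\theta\cdot x_\tau>u_\theta\cdot x_\theta$, and that $y$ is envy-free if no type envies another. In a large economy, Pareto optimality refers to the utilities $u_\theta\cdot x_\theta$ on $P(b)$.

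The elements of $\mathcal Z_N(b)$ are \df{count tables}. Every feasible allocation has one, which records how many agents of each type receive each bundle. So $\mathcal Z_N(b)$ is nonempty whatever the agents' types. For weights $a\in\R^q$, define \df{welfare} as the linear function
\[
W_a(y)=\sum_{\theta\in\Theta}a_\theta\,u_\theta\cdot y_\theta .
\]

\begin{lemma}\label{lem:implementation}
In a finite economy, each $y\in P_N(b)$ is implemented by some $\pi\in\Pi_{N,B}$, in the sense that $x_i=y_{\theta_i}/d_{\theta_i}$ for all $i$. If $a\gg0$ and $y$ maximizes $W_a$ on $P_N(b)$, then every such $\pi$ maximizes $\sum_ia_{\theta_i}u_{\theta_i}\cdot x_i$ on $\Pi_{N,B}$, and is therefore Pareto optimal.
\end{lemma}

\begin{proof}
Draw a random count table $z$ with mean $Ny$, and deal the bundles listed in row $z_\theta$ to the agents of type $\theta$ in uniformly random order. The result is feasible, and an agent of type $\theta$ gets $s$ with probability $y_{\theta s}/d_\theta$. For the second claim, note that under any lottery in $\Pi_{N,B}$ the mean count table is $Ny'$ for some $y'\in P_N(b)$, and $\sum_ia_{\theta_i}u_{\theta_i}\cdot x_i=NW_a(y')$. For a lottery that implements $y$, we have $y'=y$.
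\end{proof}

\section{Efficiency, fairness and Lindahl equilibrium}

One definition of Lindahl equilibrium serves for both kinds of economy. In a finite economy, let $X=\Pi_{N,B}$, and let the participants $j$ be the agents, with masses $\mu_j=1$. In a large economy, let $X=P(b)$, and let the participants be the types, with masses $\mu_j=d_j$. In either case $X$ is a polytope of nonnegative vectors, and the utility of $j$ at $\xi\in X$ can be written as $U_j\cdot\xi$ with $U_j\ge0$.

\begin{definition}\label{def:lindahl}
A point $\xi\in X$, price vectors $p_j$ and incomes $w_j\ge0$ form a \df{Lindahl equilibrium} if
\begin{enumerate}
\item for each $j$, the point $\xi$ maximizes $U_j\cdot\xi'$ on $\{\xi'\in X:p_j\cdot\xi'\le w_j\}$, and no maximizer costs less at the prices $p_j$;
\item $\xi$ maximizes the revenue $\sum_j\mu_j\,p_j\cdot\xi'$ on $X$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:existence}
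Let $b=(d,\sigma)$ with $d\gg0$. Let $Q$ be either $P(b)$, assumed nonempty, or the set $P_N(b)$ of a finite economy. Then there are weights $a\gg0$ and an envy-free $y^*\in Q$ that maximizes $W_a$ on $Q$.

If $Q=P(b)$, then $y^*$ is Pareto optimal. If $Q=P_N(b)$, then $y^*$ is implemented by an envy-free and Pareto optimal lottery that gives agents of the same type the same marginal. In both cases, every Pareto optimal point of $X$ is part of a Lindahl equilibrium.
\end{theorem}

\section{Approximate incentive compatibility}

\subsection{Mechanisms}

A \df{mechanism} for $(N,B)$ maps each profile of reports $r\in\Theta^N$ to a lottery in $\Pi_{N,B}$. It \df{treats equal types equally} if agents who make the same report always get the same marginal. It is \df{Pareto optimal} if its outcome at each $r$ is Pareto optimal for the types $r$. It is \df{$\epsilon$-envy-free at $r$} if that outcome is $\epsilon$-envy-free for the types $r$. Finally, it is \df{$\epsilon$-incentive compatible at $r$} if no agent $i$, with utility $u_{r_i}$, can gain more than $\epsilon$ by changing her own report.

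\subsection{Definition of the mechanism}

Fix a large economy $b^*=(d^*,\sigma^*)$ with $P(b^*)\ne\varnothing$. Fix also \emph{any} weights $a\gg0$ and envy-free $y^*$ that maximizes $W_a$ on $P(b^*)$; Theorem~\ref{thm:existence} provides such a pair. The target lotteries are $x^*_\theta=y^*_\theta/d^*_\theta$. Put
\[
F(b)=\argmax_{y\in P(b)}W_a(y),\qquad F_N(b)=\argmax_{y\in P_N(b)}W_a(y).
\]
Call a count table \df{optimal} if it maximizes $W_a$ on $\mathcal Z_N(b)$. By linearity, $F_N(b)$ is the convex hull of the points $z/N$ with $z$ optimal.

Let $b(r)$ summarize the finite economy with types $r$ and supply $B$. For $b=b(r)$, let $y^N(b)$ be the point of $F_N(b)$ nearest to $y^*$. At the profile $r$, the mechanism $\varphi_{N,B}$ selects a lottery that implements $y^N(b)$. An agent who reports $\theta$ thus receives $x^N_\theta(b)=y^N_\theta(b)/d_\theta$.

\begin{theorem}\label{thm:main}
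For each feasible $(N,B)$, the mechanism $\varphi_{N,B}$ is Pareto optimal and treats equal types equally. Moreover, given $\epsilon>0$, one can find $\eta>0$ and $N_\epsilon$ with the following property. If $(N,B)$ is feasible, $N\ge N_\epsilon$ and $\norm{b(r)-b^*}\le\eta$, then $\varphi_{N,B}$ is $\epsilon$-envy-free and $\epsilon$-incentive compatible at $r$.
\end{theorem}

\section{Discussion}

\subsection{What the proof uses}

EEV travel from $y^*$ to $F(b)$, and from there to $F_N(b)$. The first leg requires Hoffman's bound, proved with Farkas' lemma and an eigenvalue estimate and then applied twice. The second requires extreme rays of rational cones, Carath\'eodory's theorem, and an argument in each direction. Lemma~\ref{lem:sensitivity} goes from $y^*$ to $F_N(b)$ directly and takes the place of all this (their Lemmas~12--14). Its only tool is the pigeonhole principle. In the existence proof, we need neither a limit of approximate solutions, nor closedness of the Pareto set, nor a separation argument to recover the weights.

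Altogether, Theorem~\ref{thm:main} rests on Lemmas~\ref{lem:implementation}, \ref{lem:envy} and~\ref{lem:sensitivity} and one use of Kakutani's theorem. Linear programming duality appears only in the claim about Lindahl equilibrium, which the mechanism does not need.

\subsection{The constants}

The constants in Theorem~\ref{thm:quant} below are explicit. They involve the utilities only through the bound $M$, and do not involve the weights. They are exponential in $q+k$, and we have not tried to optimize them.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:existence}}

Choose $K\ge2$ so large that every positive difference $u_\theta(s')-u_\theta(s)$ is at least $M/K$.

\begin{lemma}\label{lem:envy}
Suppose that $a\gg0$ and that $y$ maximizes $W_a$ on $Q$. Then envy at $y$ has no cycles, and $a_\theta\le Ka_\tau$ whenever $\theta$ envies $\tau$.
\end{lemma}

\begin{proof}
There are random bundles $(\tilde s_\theta)_{\theta\in\Theta}$, with $\tilde s_\theta$ distributed as $x_\theta$, such that
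\begin{equation}\label{eq:permute}
\sum_{\theta}a_\theta\bigl[u_\theta(\tilde s_{\gamma(\theta)})-u_\theta(\tilde s_\theta)\bigr]\le0
\end{equation}
for every permutation $\gamma$ of $\Theta$ and every realization of positive probability. If $Q=P(b)$, draw the bundles independently. Given a realization, we can move the same small mass of each type $\theta$ from $\tilde s_\theta$ to $\tilde s_{\gamma(\theta)}$ without leaving $P(b)$. If $Q=P_N(b)$, implement $y$ by Lemma~\ref{lem:implementation}, and take the bundles of one fixed agent of each type. Given a realization, we can permute these agents' bundles in that event without leaving $\Pi_{N,B}$. Either change alters welfare by a positive multiple of the left side of \eqref{eq:permute}, so the inequality follows from optimality.

If there were an envy cycle, the permutation that rotates it would give the left side of \eqref{eq:permute} a positive expectation. Hence there is none. If $\theta$ envies $\tau$, then $u_\theta(\tilde s_\tau)>u_\theta(\tilde s_\theta)$ in some realization. Applying \eqref{eq:permute} to the transposition of $\theta$ and $\tau$ gives $a_\theta M/K-a_\tau M\le0$.
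\end{proof}

\subsubsection*{Existence}
For $y\in Q$, define the envy of $\theta$ for $\tau$, and the \df{net envy} of $\theta$, by
\[
E_{\theta\tau}(y)=\max\{0,\,u_\theta\cdot(x_\tau-x_\theta)\},\qquad
\nu_\theta(y)=\sum_\tau\bigl(E_{\theta\tau}(y)-E_{\tau\theta}(y)\bigr).
\]
Let $I=[1,K^q]^q$, and consider the correspondence from $Q\times I$ to itself given by
\[
(y,a)\;\longmapsto\;\argmax_{y'\in Q}W_a(y')\;\times\;\argmax_{a'\in I}\,a'\cdot\nu(y).
\]
Both objectives are jointly continuous, and linear in the variable being chosen. So the correspondence has a closed graph and nonempty convex values. By the theorem of \citet{Kakutani1941}, any such correspondence on a nonempty compact convex subset of Euclidean space has a fixed point. Call it $(y^*,a)$. Then $y^*$ maximizes $W_a$ on $Q$, and Lemma~\ref{lem:envy} applies.

Suppose that there is envy at $y^*$. Take a longest chain of distinct types $\theta_0,\dots,\theta_\ell$, each envying the next, so that $1\le\ell<q$. As there are no cycles, no type envies $\theta_0$, and $\theta_\ell$ envies no type. Hence $\nu_{\theta_0}(y^*)>0>\nu_{\theta_\ell}(y^*)$, which forces $a_{\theta_0}=K^q$ and $a_{\theta_\ell}=1$. But Lemma~\ref{lem:envy} gives $a_{\theta_0}\le K^\ell a_{\theta_\ell}<K^q$, a contradiction. Thus $y^*$ is envy-free. The claims about Pareto optimality and implementation follow from $a\gg0$ and Lemma~\ref{lem:implementation}.

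\subsubsection*{Lindahl prices}
A Pareto optimal $\xi\in X$ maximizes $\sum_jU_j\cdot\xi'$ over the polytope $X$ subject to $U_j\cdot\xi'\ge U_j\cdot\xi$ for all $j$. By linear programming duality, these constraints have multipliers $\lambda_j\ge0$ such that $\xi$ maximizes $\sum_j(1+\lambda_j)U_j\cdot\xi'$ on all of $X$; this way of finding positive weights is standard \citep{Isermann1974}. Set $p_j=(1+\lambda_j)U_j/\mu_j$ and $w_j=p_j\cdot\xi\ge0$. Each participant's spending is then a positive multiple of her utility, which gives condition~(1) of Definition~\ref{def:lindahl}. Condition~(2) holds by the choice of $\lambda$.\qed

\subsection{Sensitivity analysis}

Let $D$ be the largest row sum of the nonnegative integer matrix $A$, and put
\[
L=(2D+1)^{q+k}.
\]

\begin{lemma}\label{lem:sensitivity}
Suppose that $\mathcal Z_N(b)\ne\varnothing$, and that $y'$ belongs to $F(b')$ or to $F_N(b')$. Then some $y\in F_N(b)$ satisfies
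\[
\norm{y-y'}_\infty\le L\max\{1/N,\ \norm{b-b'}_\infty\}.
\]
\end{lemma}

\begin{proof}
Since $F_N(b)$ is convex, in the second case we may assume that $Ny'$ is an optimal count table for $b'$. Let $z$ be an optimal count table for $b$ that is nearest to $Ny'$. Write $h=Ny'-z$ and $T=\norm h_\infty$, so that $Ah=N(b'-b)$. We show that $y=z/N$ will do. Suppose, to the contrary, that
\[
T>L\max\{1,\norm{Ah}_\infty\}.
\]

For $t=0,1,\dots,L$, let $v^t$ be the vector $(t/T)h$ with each coordinate rounded to an integer toward zero. Then
\[
\norm{Av^t}_\infty\le(t/T)\norm{Ah}_\infty+D<1+D.
\]
The $L+1$ integer vectors $Av^t$ therefore lie in $\{-D,\dots,D\}^{q+k}$, a set with $L$ elements. Choose $t<t'$ with $Av^t=Av^{t'}$, and let $g=v^{t'}-v^t$. This is an integer vector with $Ag=0$. It is nonzero, because $|g_j|=t'-t$ in a coordinate where $|h_j|=T$. Also, each $g_j$ lies between $0$ and $h_j$, because $v^0_j,\dots,v^L_j$ move monotonically from $0$ toward $h_j$ without passing it.

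It follows that $z+g$ and $Ny'-g$ lie coordinatewise between $z$ and $Ny'$, and so are nonnegative. In particular, $Ny'-g$ is feasible in the program, fractional or integer, that $Ny'$ solves. Hence $W_a(g)\ge0$. But then $z+g$ is an optimal count table for $b$, and it is strictly nearer to $Ny'$ than $z$ is. This contradicts the choice of $z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove a quantitative statement. Let
\[
\delta=\min_\theta d^*_\theta,\qquad C=\frac{2Mm\sqrt q\,L}{\delta},\qquad C'=\frac{8\sqrt{mL}}{\delta}.
\]

\begin{theorem}\label{thm:quant}
Let $(N,B)$ be feasible and $r\in\Theta^N$. Write $b=b(r)$ and $e=\norm{b-b^*}$.
\begin{enumerate}
\item The lottery $\varphi_{N,B}(r)$ gives equal reports equal marginals, and is Pareto optimal in $\Pi_{N,B}$ for the types $r$.
\item At $r$, the mechanism is $C(e+1/N)$-envy-free and $C(e+1/N)$-incentive compatible, also against randomized reports.
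\item Suppose that $e\le\delta/4$ and $N\ge4/\delta$, and let $\widehat b$ result from a change in one report. Then every type $\kappa$ is present at both $b$ and $\widehat b$, and
\[
\norm{x^N_\kappa(\widehat b)-x^N_\kappa(b)}\le C'/\sqrt N .
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from items~1 and~2, with $\eta=\epsilon/(2C)$ and $N_\epsilon=\lceil2C/\epsilon\rceil$.

\subsubsection*{Pareto optimality}
Item~1 is Lemma~\ref{lem:implementation}, applied to $y^N(b)\in F_N(b)$.

\subsubsection*{Envy and incentives}
Let $y,y'$ be mass vectors in which type $\kappa$ has positive shares $d_\kappa,d'_\kappa$ and lotteries $x_\kappa,x'_\kappa$. We have $d'_\kappa(x_\kappa-x'_\kappa)=(y_\kappa-y'_\kappa)+(d'_\kappa-d_\kappa)x_\kappa$ and $|d'_\kappa-d_\kappa|\le\norm{y_\kappa-y'_\kappa}_1$. Therefore
\begin{equation}\label{eq:normalize}
\norm{x_\kappa-x'_\kappa}_1\le\frac{2\sqrt m}{d'_\kappa}\,\norm{y-y'}.
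\end{equation}

Put $\beta=e+1/N$. Let $\widehat b$ be either $b$ itself or the result of a change in one report, so that $\norm{\widehat b-b^*}_\infty\le\beta$. Since $y^*\in F(b^*)$, Lemma~\ref{lem:sensitivity} gives a point of $F_N(\widehat b)$ within $L\beta$ of $y^*$ in every coordinate. The mechanism selects the nearest point, so $\norm{y^N(\widehat b)-y^*}\le\sqrt{qm}\,L\beta$. By \eqref{eq:normalize} with $y'=y^*$,
\[
\norm{x^N_\kappa(\widehat b)-x^*_\kappa}_1\le C\beta/M
\]
for each type $\kappa$ present at $\widehat b$. Utilities lie in $[0,M]$, so every type's expected utilities from these two lotteries differ by at most $C\beta/2$. Now let $\theta$ be present at $b$ and $\tau$ at $\widehat b$. As $y^*$ is envy-free,
\[
u_\theta\cdot x^N_\tau(\widehat b)
\le u_\theta\cdot x^*_\tau+\frac{C\beta}2
\le u_\theta\cdot x^*_\theta+\frac{C\beta}2
\le u_\theta\cdot x^N_\theta(b)+C\beta .
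\]
With $\widehat b=b$, this bounds envy. With $\widehat b$ produced by an agent of type $\theta$ who reports $\tau$, it bounds her gain. Averaging over $\tau$ covers randomized reports. This proves item~2.

\subsubsection*{The effect of one report}
Under the assumptions of item~3, every share at $b$ and at $\widehat b$ is at least $\delta/2$. Write $y=y^N(b)$ and $\widehat y=y^N(\widehat b)$. Since $\norm{b-\widehat b}_\infty\le1/N$, Lemma~\ref{lem:sensitivity} gives $v\in F_N(b)$ with $\norm{\widehat y-v}_\infty\le L/N$. As $y$ is the point of the convex set $F_N(b)$ nearest to $y^*$, we have $(y^*-y)\cdot(v-y)\le0$. Together with $\norm{y^*-y}_1\le2$, this yields
\[
(y^*-y)\cdot(\widehat y-y)\le(y^*-y)\cdot(\widehat y-v)\le2L/N.
\]
By symmetry, $(y^*-\widehat y)\cdot(y-\widehat y)\le2L/N$. Adding the two inequalities gives $\norm{y-\widehat y}^2\le4L/N$. Item~3 now follows from \eqref{eq:normalize}, because the Euclidean norm is at most the $\ell^1$ norm.\qed

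\end{document}
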